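\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Xhat}{\hat{X}}
\newcommand{\muhat}{\hat{\mu}}
\newcommand{\bint}{\beta^{\circ}}
\newcommand{\CYC}{\textnormal{3\textsc{-dsm-cyc}}}
\newcommand{\ICYC}{\textnormal{3\textsc{-dsmi-cyc}}}
\newcommand{\GSM}{\textnormal{3\textsc{gsm}}}
\newcommand{\PSA}{\textnormal{3\textsc{psa}}}
\newcommand{\MSM}{\textnormal{\textsc{msm}}}
\newcommand{\MSS}{\textnormal{\textsc{mss}}}
\newcommand{\PC}{\textnormal{\textsc{Pure-Circuit}}}

\title{On the Approximability of Three-Dimensional Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

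\begin{document}

\maketitle

\begin{abstract}
We study approximate stability in markets where $3n$ agents are to be divided
into triples. Ostrovsky and Rosenbaum gave a $4/9$-approximation algorithm for
maximizing the number of non-blocking triples. They asked for the best
achievable ratio, and whether approximation is hard when preferences are
consistent. We settle both questions. For every fixed $\eps>0$, a matching with
at most $\eps n^3+O(1)$ blocking triples always exists and can be found in
linear time. Hence the problem has a polynomial-time approximation scheme,
contrary to an earlier hardness claim. On the other hand, it is PPAD-hard to
find a matching with at most $n^{3-\eps}$ blocking triples, even if the
preferences are complete and cyclic and a stable matching is known to exist.
For the same preferences, it is NP-hard to approximate the largest stable
submatching within some constant factor. Both hardness results extend to strict
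consistent preferences, and both rest on a quantitative form of the chains of
admirers of Lam and Plaxton. We also show that every three-sided instance has a
stable submatching with at least $n/2$ triples.
\end{abstract}

\section{Introduction}

Every two-sided market has a stable matching, by the theorem of Gale and
Shapley~\cite{GS62}. Knuth~\cite{Knu97} asked what happens with three sides. In
the three-gender stable marriage problem (\GSM), $n$ men, $n$ women, and $n$
dogs are to be divided into families with one member of each type, and each
agent ranks the families that it could join. A family blocks a matching if all
three members would gain by forming it. The three-person stable assignment
problem (\PSA) is the analogue without types. In both models a stable matching
may fail to exist, and deciding existence is
NP-complete~\cite{Alk88,NH91}. Huang~\cite{Hua07} showed that this persists for
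consistent preferences, under which the comparison of two possible partners
does not depend on the third member of the family.

In the cyclic model, men care only about women, women about dogs, and dogs about
men. Bir\'o and McDermid~\cite{BM10} proved NP-completeness for the version with
incomplete lists (\ICYC). Lam and Plaxton~\cite{LP19} carried the result over to
complete lists (\CYC) by means of a gadget of dummy agents, which they analyzed
through chains of admirers. Smaller instances without a stable matching were
later found by Lerner~\cite{Ler21} and by Atashbar~\cite{Ata26}. These results
do not tell us how much instability is unavoidable. Atashbar's instance, for
example, has a matching with a single blocking family. Relaxations of stability
in the cyclic model have been computed by constraint programming~\cite{CEQ23}.

The approximability of \GSM\ and \PSA\ was first considered by Ostrovsky and
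Rosenbaum~\cite{OR14}. In their maximally stable matching problem (\MSM), we
seek a perfect matching with as many non-blocking families as possible. In their
maximum stable submatching problem (\MSS), we seek a largest matching that is
not blocked by any three matched agents. They gave a $4/9$-approximation
algorithm for \MSM. They also stated that some instances force $\Omega(n^3)$
blocking families, and inferred that both problems are NP-hard to approximate
within some constant. Their paper ends with four open problems.
\begin{enumerate}
\item Can a constant-factor approximate solution of \MSS\ be computed
efficiently?
\item How small can the optimum of \MSS\ be?
\item Where between $4/9$ and $1$ does the best approximation ratio for \MSM\
lie?
\item Are \MSM\ and \MSS\ hard to approximate for consistent preferences?
\end{enumerate}
We are not aware of later progress on these problems.

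More is known about other relaxations. Scarf's lemma~\cite{Sca67} yields a
fractional stable matching in every hypergraph~\cite{AF03,BF16}. Nguyen and
Vohra~\cite{NV18} round such solutions by adjusting capacities, and Kaneko and
Wooders~\cite{KW86} obtain stable outcomes for a continuum of agents with
finitely many types. Finding a fractional stable matching is
PPAD-complete~\cite{KPRST13,IK18,Csa22}. Recently, Cs\'aji~\cite{Csa26} proved
the same for integral stable matchings in unimodular hypergraphs. These hardness
results do not address complete cyclic lists, or solutions that are allowed many
blocking families.

\subsubsection*{Our Techniques and Contributions}

We settle the third and fourth problems, and we answer the second up to a
constant factor. The first remains open.

For the third problem, we show that \MSM\ can be approximated within $1-\eps$ in
linear time for every fixed $\eps>0$, in both \GSM\ and \PSA\
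(Theorem~\ref{thm:ptas}). In contrast, a ratio of $1-n^{-\eps}$ is PPAD-hard to
achieve in \GSM. More precisely, it is PPAD-hard to find a matching with at most
$n^{3-\eps}$ blocking families in an instance that has a stable matching, for
cyclic as well as for consistent preferences (Theorem~\ref{thm:ppad}). The
obstacle is computational, since a matching with $O(n^{11/4}\log^5 n)$ blocking
families always exists (Theorem~\ref{thm:few}). In particular, the $\Omega(n^3)$
bound stated in~\cite{OR14} is incorrect, and the hardness proofs based on it do
not stand (Remark~\ref{rem:or}). We prove that $\Omega(n^2)$ blocking families
can be forced, already in \CYC\ (Theorem~\ref{thm:quadratic}).

For the fourth problem, the answer depends on the objective. Our approximation
scheme for \MSM\ applies to all preferences. For \MSS, we show that some
constant ratio is NP-hard to achieve for cyclic and for consistent preferences
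(Theorem~\ref{thm:gap}). For the second problem, we show that the optimum of
\MSS\ in \GSM\ is always at least $n/2$ and is sometimes at most $5n/6$
(Theorem~\ref{thm:half}).

The main tool for our lower bounds is the chain of admirers of Lam and
Plaxton~\cite{LP19}. They arrange dummy agents in rows, where each row ranks the
next from left to right. A prefix of one row cannot be matched into a shorter
prefix of the next, so some agent in the first prefix admires the whole of the
second. Linking such admirers produces a blocking family. For approximation, one
blocking family is not enough: a solution may tolerate it, or destroy it by
leaving an agent out. We therefore let all agents of a type share one gadget of
linear width, and we let the lengths of the prefixes differ by $\Theta(n)$.
(Lerner~\cite{Ler21} lets two agents share a gadget in order to save space.)
Each misuse of the gadget then creates $\Omega(n^2)$ blocking families, even
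after linearly many agents are left out. This is of the same order as the number
of blocking families that the misuse could hide. As a result, lists can be
completed with only a constant-factor loss in both size and instability.

Our upper bounds use a different method. We apply Scarf's lemma with capacities
that spread the fractional solution over many families. The algorithm rounds
this solution greedily. When the rounding fails, it refines a partition of the
agents, in the spirit of the weak regularity lemma of Frieze and
Kannan~\cite{FK99}.

\subsubsection*{Organization of This Paper}

Section~\ref{sec:prelim} defines the models and states the results that we
borrow. Section~\ref{sec:incomplete} proves hardness of approximation for
incomplete cyclic lists, and Section~\ref{sec:complete} transfers it to complete
lists. Section~\ref{sec:upper} contains the approximation scheme and the
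existence theorems. Section~\ref{sec:conclusion} lists the questions that
remain.

\section{Preliminaries}
\label{sec:prelim}

We write $Y\cdot Z$ for the concatenation of lists $Y$ and $Z$, and $Y[j]$ for
the $j$th entry of $Y$, counting from~$1$. Types are elements of $\{0,1,2\}$,
and $\oplus$ is addition modulo~$3$.

\subsection{The Models}

A \emph{hypergraph instance} consists of $N$ agents, a set $F$ of three-element
sets of agents called \emph{families}, and for each agent a strict ranking of
the families that contain it. A \emph{matching} is a set of disjoint families. A
family \emph{blocks} a matching $\mu$ if each member is unmatched or prefers it
to its family in $\mu$. Let $\beta(\mu)$ be the number of blocking families, and
let $\bint(\mu)$ be the number of blocking families whose members are all
matched. We call $\mu$ \emph{stable} if $\beta(\mu)=0$, and a \emph{stable
submatching} if $\bint(\mu)=0$.

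In \GSM, there are $n$ agents of each type, and $F$ consists of all triples with
one agent of each type. In \PSA, there are $3n$ agents, and $F$ consists of all
triples. The problem \MSM\ is to maximize $|F|-\beta(\mu)$ over perfect
matchings, and \MSS\ is to maximize $|\mu|$ over stable submatchings.

A \ICYC\ instance of size $n$ has $n$ agents of each type. Each agent $\alpha$
of type $t$ has a list $P_\alpha$ of distinct agents of type $t\oplus1$, best
first. In a triple with one agent of each type, the \emph{successor} of the
member of type $t$ is the member of type $t\oplus1$. The triple is a family if
every member lists its successor. The \emph{partner} $\mu(\alpha)$ of a matched
agent is its successor in its family in $\mu$. A family blocks $\mu$ if each
member is unmatched or prefers its successor to its partner. The remaining
notions are defined as above; stability in this sense is often called weak
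stability. A family outside $\mu$ \emph{weakly blocks} $\mu$ if each member is
unmatched or ranks its successor at least as high as its partner. A matching
with no weakly blocking family is \emph{strongly stable}. The model \CYC\ is the
case in which all lists have length~$n$.

In \GSM, \PSA, and \CYC, every matching extends to a perfect matching, and the
extension creates no new blocking family.

The \emph{refinement} of a \CYC\ instance is the \GSM\ instance in which each
agent ranks families by its successor, and breaks ties by a fixed order on the
agents of the third type. These preferences are lexicographic, and hence
consistent. The following lemma lets us treat cyclic and consistent preferences
together.

\begin{lemma}\label{lem:refine}
Passing from a \CYC\ instance to its refinement does not decrease $\beta(\mu)$
or $\bint(\mu)$ for any matching $\mu$. Every strongly stable matching of the
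instance is stable in the refinement.
\end{lemma}

\begin{proof}
An agent who obtains a better successor obtains a better family. An agent who
obtains a better family obtains a successor that is at least as good.
\end{proof}

\subsection{Results from the Literature}

An instance of \PC\ is a set of nodes and a set of gates. Each gate involves
three distinct nodes, and each node is the output of exactly one gate. A
solution assigns $0$, $1$, or $\bot$ to every node, subject to the following
rules. A \textsc{nor} gate has two inputs and one output. The output is $1$ if
both inputs are $0$, and it is $0$ if some input is $1$. A \textsc{purify} gate
has one input and two outputs. At least one output is in $\{0,1\}$, and if the
input is in $\{0,1\}$, then both outputs equal the input.

\begin{fact}[Deligkas et al.~\cite{DFHM22}]\label{fact:pc}
Finding a solution of \PC\ is PPAD-complete.
\end{fact}

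\begin{fact}[Feige~\cite{Fei98}]\label{fact:sat}
Consider CNF formulas with three literals per clause in which every variable
occurs five times. For some $\gamma_0>0$, it is NP-hard to distinguish
satisfiable formulas from those in which every assignment violates at least a
$\gamma_0$ fraction of the clauses.
\end{fact}

The next statement is Scarf's lemma for a matrix with one row per vertex and one
row per edge.

\begin{fact}[Scarf~\cite{Sca67}; see also~\cite{BF16,NV18}]\label{fact:scarf}
Consider a hypergraph, possibly with parallel edges, in which each vertex $v$
has a capacity $c_v>0$ and a strict ranking of its edges, and each edge $e$ has
a capacity $u_e>0$. The polytope given by $0\le x_e\le u_e$ for all $e$ and
$\sum_{e\ni v}x_e\le c_v$ for all $v$ has an extreme point $x$ with the
following property. Every edge $e$ with $x_e<u_e$ contains a vertex $v$ such
that $\sum_{f\ni v}x_f=c_v$ and $v$ ranks no edge of positive weight below~$e$.
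\end{fact}

We call a vertex \emph{saturated} if its constraint is tight, and we say that
the vertex $v$ in Fact~\ref{fact:scarf} \emph{dominates}~$e$.

\begin{fact}[F\"uredi~\cite{Fur81}]\label{fact:furedi}
A $3$-uniform hypergraph with a fractional matching of total weight $W$ has a
matching of size at least $3W/7$. If it is tripartite, it has a matching of size
at least $W/2$.
\end{fact}

\begin{fact}[Molloy and Reed~\cite{MR00}, in the form given
in~\cite{EGJ19}]\label{fact:mr}
Fix $0<\delta<1$ and let $D$ be sufficiently large. Suppose that in a
$3$-uniform hypergraph every vertex lies in at most $D$ edges and every pair of
vertices lies in at most $D^\delta$ edges. Then the edges can be partitioned
into at most $D+D^{1-(1-\delta)/3}\log^5D$ matchings.
\end{fact}

\section{Inapproximability of 3-DSMI-CYC}
\label{sec:incomplete}

In this section, we prove two hardness results for incomplete lists. Both come
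from one reduction, which starts from a fixed-point problem on networks.

A \emph{network} is a directed graph $G=(V,E)$ that may have parallel arcs but
has no loops. Let
\[
\phi(z_1,\dots,z_k)=\max(0,\,1-z_1-\dots-z_k).
\]
The \emph{error} of $x\in[0,1]^V$ at a node $w$ is
$|x_w-\phi(x_{v_1},\dots,x_{v_k})|$, where $v_1,\dots,v_k$ are the tails of the
arcs entering $w$, listed with multiplicity. We call $x$ an
\emph{$\eta$-equilibrium} if all errors are at most $\eta$, and an
\emph{equilibrium} if all errors are zero. These are the equilibria of a
divisible public goods game, for which Papadimitriou and Peng~\cite{PP21} proved
PPAD-hardness. We need hard networks that also have an equilibrium with small
denominators. They are provided by the next lemma, which is proved in
Section~\ref{sec:network}.

\begin{lemma}\label{lem:network}
Given an instance of \PC, we can construct in polynomial time a network that has
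an equilibrium with all values in $\{0,\frac13,\frac23,1\}$, and whose
$\frac1{220}$-equilibria can be converted in polynomial time into solutions of
the instance.
\end{lemma}

\subsection{The Reduction}

Let $G$ be a network. For each node $w$ of out-degree $d$, we create triples
$T_{w,0},\dots,T_{w,2d}$. For each arc $e$, we create a triple $T_e$. Every
triple has one agent of each type. All of these agents are distinct, apart from
the following shared agents, each of which ranks the triples that contain it.
\begin{itemize}
\item For $1\le j\le 2d$, the triples $T_{w,j-1}$ and $T_{w,j}$ share their
agent of type $2$ if $j$ is odd, and their agent of type $0$ if $j$ is even.
This agent ranks $T_{w,j-1}$ first.
\item If $e$ is the $i$th arc leaving $w$, we write $T^-_e$ for $T_{w,2i-1}$.
The triples $T^-_e$ and $T_e$ share their agent of type $1$, who ranks $T^-_e$
first.
\item If $e_1,\dots,e_k$ are the arcs entering $w$, then
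$T_{e_1},\dots,T_{e_k},T_{w,0}$ share their agent of type $0$, who ranks them in
this order.
\end{itemize}
No two triples share more than one agent. The list of an agent consists of its
successors in the triples that contain it, in the order of its ranking. After
adding agents with empty lists to balance the types, we obtain a \ICYC\ instance
$X(G)$ of size $n_G=O(|V|+|E|)$.

The triples are the only families of $X(G)$. Indeed, any other family would take
its three list entries from three different triples, which would meet pairwise
in its three members. The two triples meeting in type $1$ would be
$T^-_e=T_{w,2i-1}$ and $T_e$ for some arc $e$ leaving $w$. The agent of type $2$
in $T_e$ is not shared, so the third triple would meet $T^-_e$ in type $2$ and
$T_e$ in type $0$. It would therefore be $T_{w,2i-2}$, and $e$ would have to
enter $w$. But $G$ has no loops.

For $m\ge1$, the instance $X(G,m)$ is obtained by replacing every agent $\alpha$
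with clones $\alpha^1,\dots,\alpha^m$. The list of each clone is $P_\alpha$ with
every entry replaced by its $m$ clones in increasing order. The families of
$X(G,m)$ are the \emph{copies} of the triples, where a copy of $T$ consists of
one clone of each member of $T$.

\subsection{Correctness of the Reduction}

Given nonnegative weights $y$ on the triples, let $h_\alpha(T)$ be the total
weight of the triples that $\alpha$ ranks above $T$, and let
$\sigma(T)=\min_{\alpha\in T}(1-h_\alpha(T))$. Consider a node $w$ with entering
arcs $e_1,\dots,e_k$, whose tails are $v_1,\dots,v_k$. With
$S_i=y(T_{e_1})+\dots+y(T_{e_i})$, we have
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma(T_{w,0})=1-S_k,\qquad
\sigma(T_{w,j})=1-y(T_{w,j-1})\quad(j\ge1),\\
\sigma(T_{e_i})=\min\bigl(1-y(T^-_{e_i}),\,1-S_{i-1}\bigr).
\end{gathered}
\end{equation}
The triples $T_{w,0}$, $T_{e_i}$, and $T_{v_i,j}$, for all $i$ and $j$, are
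called \emph{relevant} to $w$.

\begin{lemma}\label{lem:net-yes}
If $G$ has an equilibrium $x$ such that $mx$ is integral, then $X(G,m)$ has a
strongly stable matching.
\end{lemma}

\begin{proof}
Let $y(T_{w,j})$ be $x_w$ for even $j$ and $1-x_w$ for odd $j$. Define
$y(T_{e_i})=\min(x_{v_i},1-S_{i-1})$ for $i=1,\dots,k$ in turn. Then
$1-S_k=\phi(x_{v_1},\dots,x_{v_k})=x_w$, so \eqref{eq:sigma} gives $y=\sigma$.
The weights are nonnegative multiples of $1/m$. Applying $y=\sigma$ to the last
triple in the ranking of an agent shows that the total weight at this agent is
at most~$1$.

For $\alpha\in T$, define the \emph{offset} of the clone $\alpha^i$ in $T$ as
$i-mh_\alpha(T)$. For every $T$ and every integer $1\le o\le my(T)$, we put into
$\mu$ the copy of $T$ whose three members have offset $o$. These copies exist
and are disjoint.

Suppose that a copy of $T$ weakly blocks $\mu$. A clone whose offset in $T$ is
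not positive is matched in a copy of a triple that it ranks above $T$. So all
three offsets are positive. Since $y(T)=\sigma(T)$, some $\alpha\in T$ has
$1-h_\alpha(T)=y(T)$, and so some offset is at most $my(T)$. Hence the smallest
offset $o$ satisfies $1\le o\le my(T)$. A member with offset $o$ has a partner
with offset $o$, so its successor has offset at most $o$, and therefore exactly
$o$. Thus all three offsets equal $o$ and the copy belongs to $\mu$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:net-no}
Let all in-degrees and out-degrees of $G$ be at most $\Delta$, and let $\mu$ be
a matching in $X(G,m)$. Let $my(T)$ be the number of copies of $T$ in $\mu$, and
let $x_v=y(T_{v,0})$ for every node $v$. Suppose that $\eta\ge0$ and that each
triple relevant to a node $w$ has at most $(\eta m)^3$ blocking copies. Then the
error of $x$ at $w$ is at most $(2\Delta^2+1)\eta$.
\end{lemma}

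\begin{proof}
Each $\alpha\in T$ has exactly $m(1-h_\alpha(T)-y(T))$ clones that are unmatched
or are matched in a copy of a triple ranked below $T$. Every copy of $T$ formed
from such clones is blocking. Hence $0\le\sigma(T)-y(T)\le\eta$ for every $T$
relevant to $w$.

We now apply \eqref{eq:sigma}. By induction along
$T_{v_i,0},T_{v_i,1},\dots$, the value $1-y(T^-_{e_i})$ is within
$(2\Delta-1)\eta$ of $x_{v_i}$. So $S_i$ is within $2\Delta\eta$ of
$\min(S_{i-1}+x_{v_i},1)$. By induction on $i$, the sum $S_k$ is within
$2\Delta^2\eta$ of $\min(x_{v_1}+\dots+x_{v_k},1)$. Finally, $x_w$ is within
$\eta$ of $1-S_k$.
\end{proof}

\begin{theorem}\label{thm:ppad-inc}
Fix $\eps>0$. Given a \ICYC\ instance of size $n$ that has a strongly stable
matching, it is PPAD-hard to find a matching $\mu$ with
$\beta(\mu)\le n^{3-\eps}$.
\end{theorem}

\begin{proof}
We reduce from \PC\ (Fact~\ref{fact:pc}). Let $G$ be the network of
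Lemma~\ref{lem:network}, let $\Delta$ be its largest in-degree or out-degree,
and let $\eta=1/(220(2\Delta^2+1))$. Choose a polynomially bounded multiple $m$
of $3$ with $m^\eps\ge(n_G/\eta)^3$. The instance $X(G,m)$ has size $n=n_Gm$,
and it has a strongly stable matching by Lemma~\ref{lem:net-yes}. We have
$n^{3-\eps}\le n_G^3m^{3-\eps}\le(\eta m)^3$. So Lemma~\ref{lem:net-no} turns
every matching with at most $n^{3-\eps}$ blocking families into a
$\frac1{220}$-equilibrium of~$G$.
\end{proof}

\begin{theorem}\label{thm:gap-inc}
For some constant $0<\gamma<1$, it is NP-hard to distinguish the following two
cases for a \ICYC\ instance of size $n$.
\begin{enumerate}
\item[(a)] There is a strongly stable matching.
\item[(b)] For every matching and every set $U$ of at most $\gamma n$ agents,
some blocking family is disjoint from~$U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a formula with $C$ clauses as in Fact~\ref{fact:sat}. We build $G$ in the
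manner of Chv\'atal's reduction for kernels~\cite{Chv73}. Each literal is a
node, with an arc to its negation. Each clause $c$ has a directed cycle
$c_0\to c_1\to c_2\to c_0$, with an arc to $c_0$ from each literal of $c$. The
degrees are bounded and $n_G=O(C)$. The output is $X(G)=X(G,1)$.

Given a satisfying assignment, give each literal its truth value, and give the
nodes $c_0,c_1,c_2$ of each clause the values $0,1,0$. This is an equilibrium,
so (a) holds by Lemma~\ref{lem:net-yes}.

Conversely, suppose that $U$ meets every family blocking a matching $\mu$. Let
$x\in\{0,1\}^V$ be the vector of Lemma~\ref{lem:net-no}. Each agent is in $O(1)$
triples, and each triple is relevant to $O(1)$ nodes. Hence that lemma with
$\eta=0$ shows that only $O(|U|)$ nodes have nonzero error. Make a variable true
if its positive literal has value $1$. For all but $O(|U|)$ clauses, the error
is zero at the three nodes of the clause and at both literals of each of its
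variables. The values of these literals then equal their truth values. If such a
clause $c$ were violated, its cycle would give $x_{c_0}=1-x_{c_0}$, which is
impossible. So only $O(|U|)$ clauses are violated. It follows that for small
enough $\gamma$, case (b) holds whenever every assignment violates at least
$\gamma_0C$ clauses.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:network}}
\label{sec:network}

For $z\in[0,1]$, let $a(z)=\phi(z,z,z)$ and $b(z)=\phi(\phi(z),\phi(z,z))$.
Then $a(z)>0$ exactly when $z<1/3$, and $b(z)>0$ exactly when $z>1/3$. Moreover,
$b(z)=z$ for $z\ge1/2$. We give every circuit node $w$ two \emph{signals}, $p_w$
and $r_w$, which will push its value to $1$ and to $0$, respectively.
\begin{itemize}
\item For a \textsc{purify} gate with input $u$ and outputs $v,w$, let
\[
p_v=b(x_u),\quad r_v=a(x_u),\quad p_w=a(\phi(x_u)),\quad r_w=b(\phi(x_u)).
\]
These are positive exactly when $x_u>1/3$, $x_u<1/3$, $x_u>2/3$, and $x_u<2/3$,
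respectively.
\item For a \textsc{nor} gate with inputs $u,v$ and output $w$, let
\[
p_w=\phi(x_u,x_u,x_v,x_v),\quad
r_w=\phi\bigl(\phi\bigl(a(\phi(x_u)),a(\phi(x_v))\bigr)\bigr).
\]
These are positive exactly when $x_u+x_v<1/2$ and $\max(x_u,x_v)>2/3$,
respectively.
\end{itemize}
The two signals of a node are never both positive. Written out in full, each
signal is a formula with at most ten occurrences of $\phi$.

The network has nodes $w$ and $w'$ for every circuit node $w$. It also has a
node for every occurrence of $\phi$ in a signal, with an arc from each of the
arguments. Node $w$ has arcs from $w'$ and from the root of $r_w$. Node $w'$ has
arcs from $w$ and from the root of $p_w$.

Let $x$ be an $\eta$-equilibrium and let $\theta=11\eta$. From now on, $p_w$ and
$r_w$ denote the exact values of the formulas on the values of the circuit
nodes. Since $\phi$ is $1$-Lipschitz in each argument,
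\[
|x_w-\phi(x_{w'},r_w)|\le\theta
\quad\text{and}\quad
|x_{w'}-\phi(x_w,p_w)|\le\theta.
\]
Suppose that $p_w>2\theta$. Then $r_w=0$, so $1-x_w\le x_{w'}+\theta$, and hence
$x_{w'}\le\max(\theta,\,x_{w'}+2\theta-p_w)$. This forces $x_{w'}\le\theta$ and
$x_w\ge1-2\theta$. Together with the symmetric argument, we obtain
\begin{equation}\label{eq:push}
p_w>2\theta\ \Rightarrow\ x_w\ge1-2\theta,
\qquad
r_w>2\theta\ \Rightarrow\ x_w\le\theta.
\end{equation}

First let $\eta=1/220$, so that $2\theta=1/10$. Assign $0$ to a circuit node $w$
if $x_w\le1/10$, assign $1$ if $x_w\ge9/10$, and assign $\bot$ otherwise. At a
\textsc{purify} gate, $x_u\ge1/2$ gives $p_v\ge1/2$, and $x_u\le1/2$ gives
$r_w\ge1/2$. In addition, $x_u\ge9/10$ gives $p_w\ge7/10$, and $x_u\le1/10$
gives $r_v\ge7/10$. At a \textsc{nor} gate, $\max(x_u,x_v)\le1/10$ gives
$p_w\ge3/5$, and $\max(x_u,x_v)\ge9/10$ gives $r_w\ge7/10$. By \eqref{eq:push},
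every gate is satisfied.

Next let $\eta=0$. An equilibrium $x$ exists by Brouwer's theorem, and
\eqref{eq:push} says that $p_w>0$ implies $x_w=1$ and that $r_w>0$ implies
$x_w=0$. Round the value of every circuit node up to a multiple of $1/3$. This
preserves the values $0$ and $1$. By the positivity conditions listed above, a
signal that was zero stays zero. So both implications still hold. Now evaluate
the formula nodes exactly, and set $x_{w'}=1-x_w$. The equations at $w$ and $w'$
become $x_w=\max(0,x_w-r_w)$ and $1-x_w=\max(0,1-x_w-p_w)$, and they follow from
the two implications. We have obtained an equilibrium whose values are multiples
of $1/3$.\qed

\section{Inapproximability of 3-DSM-CYC}
\label{sec:complete}

In this section, we complete the lists of a \ICYC\ instance while keeping its
instability. The rows, the boundary dummy agents, and the admirer argument are
adapted from~\cite{LP19}. What is new is the use of three wide gadgets and the
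counting that they make possible.

\subsection{The Reduction}

Let $X$ be a \ICYC\ instance of size $n$ with lists $P_\alpha$. We construct a
\CYC\ instance $\Xhat$ of size $40n$. It has one gadget for each type $g$,
consisting of three \emph{rows} $R_{g,0},R_{g,1},R_{g,2}$. The row $R_{g,t}$ is
a list of agents of type $t$, and the nine rows are disjoint.
\begin{itemize}
\item For $t\ne g$, the row $R_{g,t}$ consists of $13n$ \emph{dummy} agents.
\item The row $R_{g,g}$ has length $14n$. Its first $n$ entries are the agents
of type $g$ in $X$, which we call \emph{non-dummy}. The other entries are dummy
agents. The last $n$ of them are \emph{boundary} agents, and they form the list
$B_g$.
\end{itemize}
The preference lists begin as follows, and they are completed arbitrarily.
\begin{itemize}
\item A non-dummy agent $\alpha$ of type $g$ begins with
$P_\alpha\cdot R_{g,g\oplus1}$.
\item A boundary agent of type $g$ begins with
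$R_{g,g\oplus1}\cdot B_{g\oplus1}$.
\item Any other dummy agent in $R_{g,t}$ begins with $R_{g,t\oplus1}$.
\end{itemize}
In particular, the list of every dummy agent begins with the next row of its
gadget.

\subsection{Correctness of the Reduction}

We state the two properties of the reduction and derive our lower bounds from
them. The two lemmas are proved in Sections~\ref{sec:no} and~\ref{sec:yes}.

\begin{lemma}\label{lem:no}
Let $\muhat$ be a matching in $\Xhat$ with $|\muhat|\ge39n$, and let $U$ be the
set of non-dummy agents that it leaves unmatched. Let $\mu$ consist of the
families of $\muhat$ that are families of $X$. Then at most $10\bint(\muhat)$
families of $X$ block $\mu$ and are disjoint from $U$. In particular,
$\beta(\mu)\le10\beta(\muhat)$ if $\muhat$ is perfect.
\end{lemma}

\begin{lemma}\label{lem:yes}
If $X$ has a strongly stable matching, then $\Xhat$ has a strongly stable
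perfect matching.
\end{lemma}

\begin{theorem}\label{thm:ppad}
Fix $\eps>0$. Given an instance with $n$ agents per type that has a stable
matching, it is PPAD-hard to find a matching with at most $n^{3-\eps}$ blocking
families. This holds for \CYC\ and for \GSM\ with consistent preferences.
\end{theorem}

\begin{proof}
Let $X$ be a \ICYC\ instance of size $n$ with a strongly stable matching. By
Lemmas~\ref{lem:yes} and~\ref{lem:refine}, both $\Xhat$ and its refinement have
a stable matching. Suppose that we are given a matching with at most
$(40n)^{3-\eps}$ blocking families in either of them. We extend it to a perfect
matching. Lemmas~\ref{lem:refine} and~\ref{lem:no} then give a matching $\mu$ in
$X$ with $\beta(\mu)\le10(40n)^{3-\eps}$. This is at most $n^{3-\eps/2}$ unless
$n$ is bounded, in which case $X$ can be solved directly. The claim follows from
Theorem~\ref{thm:ppad-inc}.
\end{proof}

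\begin{theorem}\label{thm:gap}
For some constant $c<1$, it is NP-hard to distinguish instances with $n$ agents
per type that have a stable perfect matching from those in which every stable
submatching has fewer than $cn$ families. This holds for \CYC\ and for \GSM\
with consistent preferences.
\end{theorem}

\begin{proof}
Let $X$ and $\gamma$ be as in Theorem~\ref{thm:gap-inc}, where $X$ has size $n$,
and let $c=1-\gamma/120$. In case~(a), Lemma~\ref{lem:yes} gives a strongly
stable perfect matching in $\Xhat$. In case~(b), suppose that $\Xhat$ has a
stable submatching with at least $40cn=40n-\gamma n/3$ families. It leaves at
most $\gamma n$ agents unmatched, so Lemma~\ref{lem:no} contradicts~(b).
Lemma~\ref{lem:refine} transfers both conclusions to the refinement.
\end{proof}

\begin{theorem}\label{thm:quadratic}
For every $m\ge1$, there is a \CYC\ instance of size $360m$ in which every
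matching has at least $m^2/10$ blocking families. The same holds for its
refinement.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:no} and~\ref{lem:refine}, it suffices to give a \ICYC\
instance of size $9m$ in which every matching has at least $m^2$ blocking
families. For each $i\in\mathbb{Z}_9$, take agents
$\alpha_{i,1},\dots,\alpha_{i,m}$ of type $i\bmod3$ and a set $Z_i$ of $2m$
agents of type $(i+2)\bmod3$. Agent $\alpha_{i,r}$ lists $\alpha_{i+1,r}$ and
then the members of $Z_{i-1}$. Each member of $Z_i$ lists
$\alpha_{i,1},\dots,\alpha_{i,m}$. The families are exactly the sets
$\{\alpha_{i,r},\alpha_{i+1,r},z\}$ with $z\in Z_i$.

Fix a matching and an index $r$. Each family contains zero or two of the nine
agents with second index $r$, so some $\alpha_{i+1,r}$ is unmatched. This agent
is the first choice of $\alpha_{i,r}$. At least $m$ members of $Z_i$ are
unmatched, and each forms a blocking family with these two agents. Summing over
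$r$ gives $m^2$ blocking families.
\end{proof}

\subsection{Properties of the Gadget}

Throughout this subsection, $\muhat$ is a matching in $\Xhat$ with
$|\muhat|\ge39n$, so that at most $n$ agents of each type are unmatched. Call an
agent \emph{costly} if it belongs to at least $n^2$ of the families counted by
$\bint(\muhat)$. Lemma~\ref{lem:admirer} shows that an agent with a poor partner
is costly. Lemma~\ref{lem:broken} uses it twice to find a costly agent in every
family that misrepresents~$X$.

\begin{lemma}\label{lem:admirer}
Let $\alpha=R_{g,t}[j]$ be a matched agent with $j\le7n$. If $\alpha$ prefers
each of the first $j+6n$ agents of $R_{g,t\oplus1}$ to $\muhat(\alpha)$, then
$\alpha$ is costly.
\end{lemma}

\begin{proof}
Let $Y_0$, $Y_1$, and $Y_2$ be the prefixes of $R_{g,t}$, $R_{g,t\oplus1}$, and
$R_{g,t\oplus2}$ of lengths $j$, $j+6n$, and $j+3n$, respectively. They exist
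because $j+6n\le13n$.

In $Y_2$, at most $n$ agents are non-dummy, at most $n$ are unmatched, and at
most $j$ have a partner in $Y_0$. So $Y_2$ contains $n$ matched dummy agents
whose partners are outside $Y_0$. Their lists begin with $Y_0$, so they all
prefer $\alpha$ to their partners. Since $|Y_1|=|Y_2|+3n$, the same count gives
$n$ matched dummy agents in $Y_1$ who prefer every agent of $Y_2$ to their
partners. By assumption, $\alpha$ prefers every agent of $Y_1$ to its partner.
Choosing one agent from each of the two sets gives $n^2$ blocking families that
contain $\alpha$ and consist of matched agents.
\end{proof}

Call a matched agent $\alpha$ \emph{content} if it is non-dummy and
$\muhat(\alpha)$ is in $P_\alpha$. A family of $\muhat$ is a family of $X$
exactly when all its members are content. We call a family of $\muhat$
\emph{broken} if some but not all of its members are content.

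\begin{lemma}\label{lem:broken}
Every broken family contains a costly agent.
\end{lemma}

\begin{proof}
A broken family has a content member $\alpha_0$ whose partner $\alpha_1$ is not
content. Let $\alpha_2$ be the partner of $\alpha_1$, so that
$\muhat(\alpha_2)=\alpha_0$. Suppose that neither $\alpha_1$ nor $\alpha_2$ is
costly.

Since $\alpha_1$ is in $P_{\alpha_0}$, it is non-dummy, and hence it is among
the first $n$ agents of some row $R_{g,g}$. Its list begins with
$P_{\alpha_1}\cdot R_{g,g\oplus1}$, and $\alpha_2$ is not in $P_{\alpha_1}$. So
Lemma~\ref{lem:admirer} implies that $\alpha_2$ is among the first $7n$ agents
of $R_{g,g\oplus1}$. The list of $\alpha_2$ therefore begins with
$R_{g,g\oplus2}$, and a second application of Lemma~\ref{lem:admirer} shows that
$\alpha_0$ is in $R_{g,g\oplus2}$. This row has only dummy agents, whereas
$\alpha_0$ is content, a contradiction.
\end{proof}

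\subsection{Proof of Lemma~\ref{lem:no}}
\label{sec:no}

Let $k$ be the number of broken families. By Lemma~\ref{lem:broken}, there are
at least $k$ costly agents. A blocking family contains at most three of them, so
$kn^2\le3\bint(\muhat)$. Every agent lies in at most $n^2$ families of $X$.
Hence at most $3kn^2\le9\bint(\muhat)$ families of $X$ meet a broken family.

Now let $f$ be a family of $X$ that blocks $\mu$, is disjoint from $U$, and
meets no broken family. Each $\alpha\in f$ is matched in $\muhat$. If $\alpha$
is content, then its family in $\muhat$ belongs to $\mu$, and so
$\muhat(\alpha)=\mu(\alpha)$. Otherwise $\alpha$ prefers every agent of
$P_\alpha$ to $\muhat(\alpha)$. In both cases, $\alpha$ prefers its successor in
$f$ to $\muhat(\alpha)$. Thus $f$ is counted by $\bint(\muhat)$. Adding the two
bounds proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:yes}}
\label{sec:yes}

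Let $\mu$ be a strongly stable matching in $X$. Let $R'_{g,t}$ be the row
$R_{g,t}$ with the agents matched by $\mu$ deleted. We define a perfect matching
$\muhat$ that consists of
\begin{itemize}
\item the families of $\mu$;
\item the families $\{R'_{g,0}[j],R'_{g,1}[j],R'_{g,2}[j]\}$ for every $g$ and
$1\le j\le13n$;
\item the families $\{R'_{0,0}[j],R'_{1,1}[j],R'_{2,2}[j]\}$ for
$13n<j\le14n-|\mu|$.
\end{itemize}
Families of the last kind contain only boundary agents. We give \emph{position}
$j$ to the agent $R'_{g,t}[j]$, and position $0$ to the agents matched by $\mu$.
Every agent has the same position as its partner.

Suppose that $\alpha$ ranks $\alpha'$ at least as high as $\muhat(\alpha)$. We
record three consequences.
\begin{enumerate}
\item[(i)] If $\alpha$ is a non-dummy agent of type $g$, then $\alpha'$ is in
$P_\alpha$ or in $R_{g,g\oplus1}$.
\item[(ii)] If $\alpha$ is in $R_{g,g\oplus1}$, then $\alpha'$ is in
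$R_{g,g\oplus2}$.
\item[(iii)] If $\alpha$ or $\alpha'$ is a dummy agent, then
$\alpha'=\muhat(\alpha)$ or $\alpha'$ has a smaller position than $\alpha$.
\end{enumerate}
Statements (i) and (ii) hold because the lists named there form a prefix of the
list of $\alpha$ that contains its partner. For (iii), let $\alpha$ lie in
$R_{g,t}$ and have position $j$. If $j=0$, then both agents are non-dummy. If
$1\le j\le13n$, then either both agents are non-dummy, or $\alpha'$ appears in
$R_{g,t\oplus1}$ no later than $\muhat(\alpha)=R'_{g,t\oplus1}[j]$. If $j>13n$,
then either $\alpha'$ is in $R_{g,g\oplus1}$, where all positions are at most
$13n$, or $\alpha'$ appears in $B_{g\oplus1}$ no later than $\muhat(\alpha)$.
This proves (iii).

Now suppose that a family $f$ weakly blocks $\muhat$. We consider three cases.

Case~1: $f$ has no dummy agent. By (i), it is a family of $X$. Each member is
unmatched in $\mu$ or has the same partner in $\mu$ and $\muhat$. So $f$ weakly
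blocks $\mu$, a contradiction.

Case~2: $f$ has exactly one dummy agent. By (i), this agent lies in some row
$R_{g,g\oplus1}$. By (ii), its successor is also a dummy agent, a contradiction.

Case~3: $f$ has at least two dummy agents. Then (iii) applies to every member
and its successor. Positions never increase as we go around $f$, so they are all
equal. By (iii), every successor is then the partner. Hence $f\in\muhat$, a
contradiction.\qed

\section{Approximability of 3GSM and 3PSA}
\label{sec:upper}

In this section, we complement the lower bounds with an algorithm and two
existence theorems. The algorithm applies to every hypergraph instance.

\subsection{The Algorithm}

Fix an integer $q\ge2$, let $K=q\cdot2^{16q^8}$, and consider a hypergraph
instance with $N\ge K^3q^4$ agents. If $f$ is the $r$th best family of $\alpha$,
we say that $f$ has \emph{level} $\lceil qr/N^2\rceil\in\{1,\dots,q\}$ for
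$\alpha$.

The algorithm maintains a partition of the agents into nonempty \emph{classes}.
It starts with $q$ classes whose sizes differ by at most one, and it discards
every family with two members in one initial class. The \emph{pattern} of a
retained family records the current classes of its three members and, for each
of these classes, the level of the family for the member in that class. We
consider only patterns of retained families. The \emph{volume} $v(\pi)$ of a
pattern $\pi$ is the product of the sizes of its classes. The algorithm repeats
the following steps.
\begin{enumerate}
\item Form the hypergraph whose vertices are the classes and whose edges are the
patterns. A class $V$ has capacity $|V|$, and it ranks its patterns by the level
recorded for $V$, smallest first, with ties broken arbitrarily. A pattern $\pi$
has capacity $u_\pi=qv(\pi)/N^2$. Find a vector $x$ as in Fact~\ref{fact:scarf}
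by trying all extreme points.
\item Greedily build a matching $\mu$ of retained families that is maximal
subject to containing at most $\lfloor x_\pi\rfloor$ families of each pattern
$\pi$. Let $d_\pi$ be $\lfloor x_\pi\rfloor$ minus the number of families of
pattern $\pi$ in $\mu$.
\item If $\sum_\pi d_\pi\le N/q$, return $\mu$. Otherwise split every class into
its matched part and its unmatched part, and drop the empty parts.
\end{enumerate}

\subsection{Correctness of the Algorithm}

\begin{lemma}\label{lem:rounds}
The algorithm splits the classes at most $16q^8$ times. In particular, there are
never more than $K$ classes or $(Kq)^3$ patterns.
\end{lemma}

\begin{proof}
Let $\Phi=\sum_\pi v(\pi)$. Then $0\le\Phi\le q^3N^3$, so it suffices to show
that each split decreases $\Phi$ by at least $N^3/(16q^5)$.

Consider a round that ends with a split. Call a class \emph{full} if less than a
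$1/(2q)$ fraction of its agents are unmatched. By the capacity constraint, the
sum of $d_\pi$ over the patterns containing a class is at most the number of
unmatched agents in that class. So the patterns containing a full class
contribute at most $N/(2q)$ to $\sum_\pi d_\pi$. Let $\Pi$ be the set of
patterns that have $d_\pi>0$ and contain no full class. Then
$\sum_{\pi\in\Pi}d_\pi\ge N/(2q)$. Since $d_\pi\le u_\pi$, we obtain
\[
\sum_{\pi\in\Pi}v(\pi)\ge\frac{N^2}{q}\cdot\frac{N}{2q}=\frac{N^3}{2q^2}.
\]

Each new pattern arises from an old pattern $\pi$ by choosing the matched or the
unmatched part of each of its three classes. The volumes of these eight choices
add up to $v(\pi)$. If $\pi\in\Pi$, then the maximality of $\mu$ implies that no
retained family of pattern $\pi$ consists of unmatched agents. So the choice of
the three unmatched parts is not a new pattern. Its volume is at least
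$v(\pi)/(2q)^3$. Summing over $\Pi$ gives the required decrease.
\end{proof}

\begin{lemma}\label{lem:output}
The returned matching satisfies $\beta(\mu)\le9N^3/q$.
\end{lemma}

\begin{proof}
Let $f$ be a blocking family. If it is retained, let $\pi$ be its pattern in the
last round. We consider three cases.

Case~1: $f$ is discarded. Every agent has fewer than $N/q$ other agents in its
initial class, so there are at most $N^3/q$ such families.

Case~2: $x_\pi=u_\pi$. At most $v(\pi)=N^2x_\pi/q$ families have pattern $\pi$.
The total weight of $x$ is at most $N$, so there are at most $N^3/q$ such
families.

Case~3: $x_\pi<u_\pi$. Some saturated class $V$ dominates $\pi$. Let $\alpha$ be
the member of $f$ in $V$. We consider two subcases.

Case~3.1: $\alpha$ is unmatched. A saturated class $V$ has at most
$\sum_{\pi'\ni V}(d_{\pi'}+1)$ unmatched agents. So all saturated classes
together have at most $3N/q+3(Kq)^3\le6N/q$ unmatched agents. These agents lie
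in at most $6N^3/q$ families.

Case~3.2: $\alpha$ is matched in a family $f'$. The pattern of $f'$ has positive
weight, so the level of $f'$ for $\alpha$ is at most that of $f$. Since $\alpha$
prefers $f$ to $f'$, the two levels are equal. For each $\alpha$, fewer than
$N^2/q$ families are better than $f'$ and have the same level. So there are at
most $N^3/q$ such families.

The four bounds add up to $9N^3/q$.
\end{proof}

\begin{theorem}\label{thm:ptas}
For every fixed $0<\eps<1$, there is a deterministic $O(n^3)$-time
$(1-\eps)$-approximation algorithm for \MSM\ in \GSM\ and in \PSA. For all
sufficiently large $n$, its output has at most $\eps n^3$ blocking families.
\end{theorem}

\begin{proof}
Let $q=\lceil243/\eps\rceil$ and $N=3n$. If $N<K^3q^4$, we find an optimal
solution by exhaustive search. Otherwise we run the algorithm and extend its
output to a perfect matching. By Lemma~\ref{lem:output}, there are at most
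$9N^3/q\le\eps n^3\le\eps|F|$ blocking families. So the objective value is at
least $(1-\eps)|F|$.

By Lemma~\ref{lem:rounds}, the number of rounds is bounded, and Step~1 works
with a bounded number of rational numbers of $O(\log N)$ bits. Computing the
patterns and building the greedy matching take one pass over the families each.
Hence the algorithm uses $O(n^3)$ word operations, which is linear in the size
of the input.
\end{proof}

\begin{remark}\label{rem:or}
Theorem~\ref{thm:ptas} contradicts the statement in~\cite{OR14} that some \GSM\
instances force $n^3/128$ blocking families. The construction given there splits
the types into halves $A_1,A_2$, $B_1,B_2$, and $D_1,D_2$. The agents favor the
three blocks $A_1B_1D_1$, $A_1B_2D_2$, and $A_2B_2D_1$. The members of $A_1$
prefer the first block to the second, those of $B_2$ the second to the third,
and those of $D_1$ the third to the first. This cycle is an obstruction when the
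halves are single agents, but large halves can be divided between blocks. If
$4$ divides $n$, place $n/4$ families in each of the three blocks and $n/4$ in
$A_2B_1D_2$. Then no family moves all of its members to a better block. The
hardness of \MSS\ is deduced in~\cite{OR14} from that of \MSM, so
Theorem~\ref{thm:gap} also supplies a proof of that claim for unrestricted \GSM.
\end{remark}

\subsection{Existence of Almost Stable Matchings}

Without a limit on the running time, we can do better than
Theorem~\ref{thm:ppad} allows an efficient algorithm to do, assuming that PPAD
is intractable.

\begin{theorem}\label{thm:few}
Every instance of \GSM, \PSA, or \CYC\ has a perfect matching with
$O(n^{11/4}\log^5n)$ blocking families.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:refine}, it suffices to find a matching with this bound in a
hypergraph instance with $N=3n$ agents, where $N$ is large. Let $D=N^{7/4}$.
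Apply Fact~\ref{fact:scarf} with capacity $D$ for every agent and capacity $1$
for every family. Let $H$ be the set of families of weight $1$, and call a
family \emph{fractional} if its weight lies strictly between $0$ and $1$. A
fractional family is the worst family of positive weight for an agent who
dominates it. So there are at most $N$ fractional families. If $k_\alpha$ of
them contain $\alpha$, then $\sum_\alpha k_\alpha\le3N$.

Every agent lies in at most $D$ families of $H$, and every pair of agents lies
in at most $N=D^{4/7}$. By Fact~\ref{fact:mr}, we can partition $H$ into at most
$(1+\eta)D$ matchings, where $\eta=D^{-1/7}\log^5D=O(N^{-1/4}\log^5N)$. Choose
one of them uniformly at random. A saturated agent $\alpha$ lies in at least
$D-k_\alpha$ families of $H$, so it is unmatched with probability at most
\[
1-\frac{D-k_\alpha}{(1+\eta)D}\le\eta+\frac{k_\alpha}{D}.
\]
Hence some matching $\mu\subseteq H$ leaves at most $\eta N+3N/D$ saturated
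agents unmatched.

A family outside $H$ is dominated by a saturated agent, and it can block $\mu$
only if this agent is unmatched. Therefore
$\beta(\mu)\le DN+N^2(\eta N+3N/D)=O(N^{11/4}\log^5N)$.
\end{proof}

\begin{theorem}\label{thm:half}
Every \GSM\ instance has a stable submatching with at least $n/2$ families, and
every \PSA\ instance has one with at least $(3n-2)/7$ families. For every even
$n$, there is a \GSM\ instance in which every stable submatching has at most
$5n/6$ families.
\end{theorem}

\begin{proof}
Apply Fact~\ref{fact:scarf} with capacity $1$ for every agent and capacity $2$
for every family. No family reaches its capacity, so every family is dominated
by one of its members. Consider any matching that consists of families of
positive weight. A family whose dominating member is matched does not block it.
So every such matching is a stable submatching.

Every family contains a saturated agent. In \GSM, this means that all agents of
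some type are saturated, so the total weight is $n$. In \PSA, it means that at
most two agents are unsaturated, so the total weight is at least $(3n-2)/3$.
Applying Fact~\ref{fact:furedi} to the families of positive weight gives both
lower bounds.

For the upper bound, we use $n/2$ disjoint copies of the cycle in
Remark~\ref{rem:or}, with a single agent in place of each half. A copy has six
agents and the families $f_0=\{a_1,b_1,d_1\}$, $f_1=\{a_1,b_2,d_2\}$, and
$f_2=\{a_2,b_2,d_1\}$. The agents rank these families above all others, and the
common member of $f_i$ and $f_{i\oplus1}$ prefers $f_i$. A matching contains at
most one of the three families. If it contains $f_{i\oplus1}$, then $f_i$ blocks
it, and if it contains none, then all three block it. So a stable submatching
leaves an agent of every copy unmatched. It therefore has at most
$(3n-n/2)/3=5n/6$ families.
\end{proof}

\section{Concluding Remarks}
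\label{sec:conclusion}

We have shown that in large three-dimensional markets the fraction of blocking
families can be brought below any constant in linear time, and that bringing it
below any inverse polynomial is PPAD-hard. For $\eps<1/4$,
Theorem~\ref{thm:few} shows that a matching with at most $n^{3-\eps}$ blocking
families exists in every large instance. Hence finding one is not NP-hard unless
$\mathrm{NP}=\mathrm{coNP}$~\cite{MP91}. By Theorem~\ref{thm:half}, the same
applies to finding a $1/2$-approximate solution of \MSS\ in \GSM.

Three questions remain. Our proof of Theorem~\ref{thm:half} does not give a
polynomial-time algorithm, so we do not know whether a stable submatching of
linear size can be found efficiently. The best constant in that theorem lies
between $1/2$ and $5/6$. Finally, the number of blocking families that an
instance can force lies between $\Omega(n^2)$ and $O(n^{11/4}\log^5n)$, and its
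exact order is open.

\end{document}
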